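\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title{On the optimality of the Leech kissing configuration with one or two points removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We prove that every kissing configuration in $\R^{24}$ with at least $196558$ points is contained in a copy of the set of $196560$ minimal vectors of the Leech lattice. This solves the spherical code problem in dimension $24$ for $196558$ and $196559$ points and classifies the optimal codes. It also determines the optimal packing of $98279$ lines in $\R^{24}$. The linear programming bound is not attained at these cardinalities. We use its defect to place the code near a Leech lattice, and then prove a rigidity estimate that allows missing points.
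\end{abstract}

\maketitle

\section{Introduction}

Levenshtein \cite{Lev79} and Odlyzko and Sloane \cite{OS} showed by linear programming that the kissing number in dimension $24$ is $196560$. Bannai and Sloane \cite{BS} proved that the minimal vectors of the Leech lattice form the only configuration of this size. In particular, they form an \emph{optimal spherical code}: no other set of as many points on the sphere has a larger minimal angle.

The question of when an optimal code stays optimal after a point is deleted goes back to Robinson \cite{Rob}. It does for the cross-polytope (Rankin \cite{Ran}) and for the icosahedron (Danzer \cite{Dan}, B\"or\"oczky \cite{Bor}). For the Leech configuration, Cohn and Kumar \cite{CK} and B\"or\"oczky and Glazyrin \cite{BG} obtained stability when the angle is slightly relaxed, and Cohn, Jiao, Kumar and Torquato \cite{CJKT} studied the rigidity of kissing configurations under small deformations. The stability results keep the cardinality equal to $196560$. To our knowledge it was not known whether $196559$ points in $\R^{24}$ can have all mutual angles larger than $\pi/3$. In this paper we settle that question, and the one for $196558$ points.

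Let $\mathbb S$ be the sphere of radius $2$ in $\R^{24}$. A set $X\subset\mathbb S$ is a \emph{kissing configuration} if $\ip xy\le 2$ for all distinct $x,y\in X$. A \emph{Leech configuration} is the set of vectors of squared length $4$ in an isometric copy of the Leech lattice. Our main result, Theorem \ref{main}, states that \emph{every kissing configuration with at least $196558$ points is contained in a Leech configuration}.

Once a point is missing, linear programming no longer forces each inner product to be near an integer. It does so only on average, and it gives no separate control of any given pair. All our estimates must therefore allow for exceptional pairs and exceptional points.

Throughout, $N_0=196560$ and $X$ is a kissing configuration with $N\ge N_0-2$ points. Sums over pairs are over ordered pairs. We write $\|u\|$ for the distance from a real number $u$ to $\Z$, $u_+=\max\{u,0\}$, and $\|\cdot\|_F$ for the Frobenius norm. Decimal constants in inequalities are rounded in the safe direction.

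The paper is organized as follows. Section 2 contains the linear programming estimates. In Section 3 we find $46$ points of $X$ close to a cross-polytope and use them as a coordinate system. In Section 4 we show that most of $X$ is close to a Leech configuration. In Section 5 we prove that all of $X$ lies exactly in one. The last section gives the consequences for codes and an example that limits possible extensions.

\section{Linear programming estimates}

We use the following facts about the Leech lattice $\Lambda$ and its set $Y$ of minimal vectors (see \cite{CS,DGS}).

\begin{enumerate}
\item[(L1)] $\Lambda$ is the only even unimodular lattice in $\R^{24}$ without vectors of squared length $2$. Its covering radius is $\sqrt2$, and it has a copy inside $8^{-1/2}\Z^{24}$.
\item[(L2)] $Y$ is a spherical $11$-design. Each $x\in Y$ has inner product $\pm4$, $\pm2$, $\pm1$, $0$ with $1$, $4600$, $47104$, $93150$ points of $Y$, respectively (for each sign). The $4600$ points with inner product $2$ project onto an antipodal $7$-design of radius $\sqrt3$ in $x^\perp$.
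\item[(L3)] Every $\lambda\in\Lambda\setminus2\Lambda$ has odd inner product with at least $94208$ points of $Y$. Indeed, modulo $2\Lambda$ we may take $|\lambda|^2=4,6,8$, and the numbers are $94208$, $98304$, $98304$.
\end{enumerate}
If $|\alpha|^2=a$, the means of $\ip\alpha x^{2k}$ over $\mathbb S$ for $k=1,2,3,4$ are
\begin{equation}\label{means}
a/6,\qquad a^2/13,\qquad 5a^3/91,\qquad 2a^4/39 .
\end{equation}
By (L2), for $x\in Y$ and a unit vector $\xi\perp x$,
\begin{equation}\label{localmeans}
\sum_{y\in Y,\ \ip xy=2}\ip\xi y^{2k}=600,\ 216,\ 120\qquad\text{for } k=1,2,3 .
\end{equation}

Let $\pi_j$ be the monic Gegenbauer polynomials for $\mathbb S$, so that $\pi_0=1$, $\pi_1=u$ and
\[ u\pi_j=\pi_{j+1}+\frac{4j(j+21)}{(j+10)(j+11)}\,\pi_{j-1}. \]
The kernels $\pi_j(\ip xy)$ are positive semidefinite. Hence
\[ S_j:=\sum_{x,y\in X}\pi_j(\ip xy)\ge0 . \]
If $g=\sum g_j\pi_j$ has $g_j\ge0$ for $j\ge1$, it follows that
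\begin{equation}\label{LP}
\sum_{x\ne y}g(\ip xy)\ge N\bigl(Ng_0-g(4)\bigr).
\end{equation}
The polynomial of \cite{Lev79,OS} is
\[ f(u)=(u+4)(u+2)^2(u+1)^2u^2(u-1)^2(u-2). \]
We also put
\[ \varphi=-f,\qquad H=\frac{\varphi}{2-u},\qquad R=\frac{\varphi}{32u^2},\qquad \psi(u)=\frac{\sin^2\pi u}{\pi^2}. \]
The polynomials $\varphi$, $H$, $R$ are nonnegative on $[-4,2]$. We have
\begin{align*}
h:=(u^2-1)^2(u^2-4)&=\pi_6+\tfrac32\pi_4+\tfrac{15}7\pi_2-\tfrac{170}{91},\\
u^2(u^2-1)^2&=\pi_6+\tfrac{11}2\pi_4+\tfrac{55}7\pi_2+\tfrac{470}{273},
\end{align*}
and the recurrence shows that $uh$ has nonnegative coefficients. Since $f=u(u^2+6u+8)\,uh$ and $-32R=(u+6)\,uh+8h$, inequality \eqref{LP} applies to $f$, $H$ and $-R$. By (L2),
\[ N_0f_0=f(4)=2073600,\quad N_0H_0=H(4)+3456\cdot4600,\quad N_0R_0=R(4)+93150, \]
where $H(4)=1036800$ and $R(4)=-4050$. Therefore
\begin{equation}\label{HR}
\sum_{x\neq y}H(\ip xy)\ge(3456\cdot4600-173)N,\qquad \sum_{x\ne y}R(\ip xy)\le93150N .
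\end{equation}

Define $\omega(x)=\sum_{y\in X\setminus\{x\}}\varphi(\ip xy)$. Summing $f$ over $X\times X$ gives our basic estimate
\begin{equation}\label{defect}
\sum_{x\in X}\omega(x)+\sum_{j\ge1}f_jS_j=N(N_0-N)f_0\le21.1N\le4.148\cdot10^6 .
\end{equation}
The next two lemmas explain what the two sums on the left control.

\begin{lemma}\label{phi}
On $[-4,2]$ we have $\varphi\ge27\psi$. In particular,
\[ \varphi(u)\ge10.9\|u\|^2,\qquad \varphi(u)\ge21.8\min\{\|u\|^2,1/16\}. \]
Moreover, $\varphi(u)\ge0.0669$ if $\|u\|\ge0.05$, and $\varphi(u)\ge1.79$ if $\|u\|\ge0.3$.
\end{lemma}

{\it Proof.} The product formula for the sine gives
\[ \frac\psi\varphi=\frac{2-u}{16(4+u)}\,\Pi^2,\qquad \Pi=\prod_{k\ge3}\Bigl(1-\frac{u^2}{k^2}\Bigr). \]
On $[-2,2]$ we have $\Pi^2\le e^{-0.789u^2}$. The function $\log\frac{4+u}{2-u}+0.789u^2$ is convex there, and its minimum, near $u=-0.438$, exceeds $0.53>\log\frac{27}{16}$. On $[-4,-2]$ we have $|\Pi|\le0.33(1-u^2/16)$, so $\psi/\varphi<0.012$. \hfill$\Box$

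\begin{lemma}\label{moments}
Let $g(u)=u^2(1-u^2)(4-u^2)^2$. For all $\xi\in\R^{24}$ and all $\alpha$ with $|\alpha|^2=2$,
\[ \frac1N\sum_{x\in X}\ip\xi x^2\le0.1676|\xi|^2,\qquad \frac1N\sum_{x\in X}g(\ip\alpha x)\ge1.05 . \]
\end{lemma}

{\it Proof.} For $z\in\mathbb S$, positive semidefiniteness gives $|\sum_x\pi_j(\ip zx)|^2\le\pi_j(4)S_j$. The recurrence yields $f_2>133$, $f_4>203$, $f_6>103$, $f_8=20$. It also shows that $\pi_j(4)/f_j$ is at most $0.116$, $1$, $23$, $1256$ for $j=2,4,6,8$. Let $b=\sum b_j\pi_j$ be even of degree at most $8$. By \eqref{defect} and the Cauchy--Schwarz inequality,
\[ \Bigl|\frac1N\sum_xb(\ip zx)-b_0\Bigr|\le0.0104\bigl(0.116b_2^2+b_4^2+23b_6^2+1256b_8^2\bigr)^{1/2}. \]
The choice $b=u^2$ gives the first claim. For the second take $z=\sqrt2\alpha$ and $b(u)=g(u/\sqrt2)$. Then $b_0=296/273>1.084$ by \eqref{means}, while $|b_2|,|b_4|,|b_6|,|b_8|$ are at most $1.15$, $0.66$, $0.35$, $1/16$. The error is less than $0.031$. \hfill$\Box$

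\medskip

We also need to know that a vector far from $\Lambda$ has many inner products with $Y$ that are far from integers.

\begin{lemma}\label{gap}
Let $Y'\subset Y$ omit at most $\mu N_0$ points, where $\mu\le0.04$. Let $z\in\R^{24}$ and $a=\dist(z,\Lambda)^2$. Then
\[ \frac1{N_0}\sum_{y\in Y'}\psi(\ip zy)\ge
\begin{cases}
\bigl(0.1627-\sqrt{\mu/13}\,\bigr)/64 & \text{if } a\ge1/64,\\
0.012-\mu/\pi^2 & \text{if } a\ge0.1 .
\end{cases} \]
\end{lemma}

{\it Proof.} Subtracting a lattice vector, we may assume that $|z|^2=a\le2$. We use the two minorants
\[ \psi(u)\ge u^2-\pi^2u^4/3,\qquad \pi^2\psi(u)\ge u^2(1-u^2)^2(2.4-u^2). \]
The second holds because the convex function $\pi^2\prod_{k\ge2}(1-y/k^2)^2+y$ has minimum about $2.46$ on $[0,2.4]$. By \eqref{means}, the mean of $\psi(\ip zy)$ over $Y$ is at least
\[ \frac a6-\frac{\pi^2a^2}{39}\qquad\text{and}\qquad \frac1{\pi^2}\Bigl(\frac{2a}5-\frac{29a^2}{65}+\frac{22a^3}{91}-\frac{2a^4}{39}\Bigr). \]
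Both functions are concave. Their endpoint values show that the first exceeds $0.012$ on $[0.1,0.57]$ and the second does so on $[0.57,2]$. Since $\psi\le\pi^{-2}$, both claims follow for $a\ge0.1$.

For $a\le0.1$, the omitted points contribute at most $a\sqrt{\mu/13}$ to the mean, by $\psi(u)\le u^2$ and the Cauchy--Schwarz inequality. The resulting lower bound increases with $a$ on $[1/64,0.1]$. \hfill$\Box$

\section{Construction of an approximate coordinate system}

In a Leech configuration, two orthogonal points and their $44$ common neighbors form a cross-polytope. Its vertices generate a copy of $\sqrt2D_{24}$, the sublattice used in the uniqueness proof of \cite{BS}. We now find an approximate cross-polytope in $X$.

The first lemma uses the trace of the cube of a matrix, a device of Rosenfeld \cite{Ros} (see also \cite{Pol}).

\begin{lemma}\label{cross}
Consider $k$ unit vectors in $\R^{22}$ with mutual inner products at most $s$, where $s>0$.

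{\rm(a)} If $s\le0.0146$, then $k\le44$.

{\rm(b)} If $s\le0.0023$ and $k=44$, then the vectors can be arranged in pairs $a_i,a_i'$ with $|a_i+a_i'|\le0.161$ so that, for some orthonormal basis $\varepsilon_1,\dots,\varepsilon_{22}$,
\[ \sum_i\bigl|\tfrac12(a_i-a_i')-\varepsilon_i\bigr|^2\le(12.2s)^2 . \]
\end{lemma}

{\it Proof.} Let $\Gamma$ be the Gram matrix, $J$ the all-ones matrix, and
\[ B=I-\frac{\Gamma-sJ}{1-s},\qquad \epsilon=\frac{ks}{1-s}. \]
The matrix $B$ has zero diagonal and nonnegative entries. For $k\ge44$, interlacing shows that its largest eigenvalue lies in $[1,1+\epsilon]$ and that the next $k-23$ equal $1$. The other $22$ eigenvalues $\mu$ lie in $[-1-\epsilon,1]$, by the Perron--Frobenius theorem. We have $\tr(B^3-3B)\ge0$ and
\[ \lambda^3-3\lambda=(\lambda-1)^2(\lambda+2)-2=2-(\lambda+1)^2(2-\lambda). \]
It follows that
\begin{equation}\label{trace}
2(k-44)+\sum_\mu(\mu+1)^2(2-\mu)\le\epsilon^2(3+\epsilon).
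\end{equation}
For $k=45$ and $s\le0.0146$ the right side is less than $2$. This proves (a).

In case (b) we have $(1-\mu)^2/(2-\mu)\le(2+\epsilon)^2/(3+\epsilon)$. Hence \eqref{trace} gives
\[ \|B^2-I\|_F\le\kappa:=\sqrt2\,\epsilon(2+\epsilon)\le131.1s<0.302 . \]
Fix a row $i$ and put $r=\sum_jB_{ij}^2\ge1-\kappa$. Since $(B^2)_{jl}\ge B_{ij}B_{il}$, we have $r^2-\sum_jB_{ij}^4\le\kappa^2$. Thus some index $i'$ satisfies $B_{ii'}^2\ge r-\kappa^2/r\ge0.567$. Two such entries in one row would give an off-diagonal entry of $B^2$ larger than $\kappa$. So $i\mapsto i'$ is a pairing. Let $b=\min_iB_{ii'}$.

From now on $i,j$ run over one representative of each pair. Put $d_i=(a_i-a_i')/2$ and $m_i=(a_i+a_i')/2$. For $i\ne j$ let $A=B_{ij}+B_{i'j'}$ and $A'=B_{ij'}+B_{i'j}$. Then
\[ (B^2)_{ij'},\,(B^2)_{i'j}\ge bA,\qquad (B^2)_{ij},\,(B^2)_{i'j'}\ge bA', \]
while $|\ip{d_i}{d_j}|\le|A-A'|/4$ and $|\ip{m_i}{d_j}|\le(A+A')/4$. As $m_i\perp d_i$, we obtain
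\begin{equation}\label{dm}
\sum_{i\ne j}\ip{d_i}{d_j}^2\le\frac{\kappa^2}{32b^2},\qquad \sum_{i,j}\ip{m_i}{d_j}^2\le\frac{\kappa^2}{16b^2}.
\end{equation}
Let $G$ be the Gram matrix of the $d_i$. From $b^2\ge0.567$ we get $|d_i|^2\ge0.874$, and then $G\succeq0.8I$ by \eqref{dm}. The $d_i$ form a basis, so \eqref{dm} also gives $\sum|m_i|^2\le0.0126$. Consequently $b\ge1-2\max|m_i|^2\ge0.9748$.

A second application of \eqref{dm} now gives $G\succeq0.93I$ and $\sum|m_i|^2\le0.0708\kappa^2<0.00646$. Since $|d_i|^2=1-|m_i|^2$, we conclude that $\|G-I\|_F\le0.183\kappa\le24s$. The orthonormal basis obtained from the $d_i$ by applying $G^{-1/2}$ satisfies $\sum|d_i-\varepsilon_i|^2=\|G^{1/2}-I\|_F^2\le(12.2s)^2$. \hfill$\Box$

\medskip

Let $\gamma=1/1250$. Call distinct points $w,x\in X$ \emph{neighbors} if $\ip wx\ge2-\gamma$. Let $W(x,y)$ be the set of common neighbors of $x$ and $y$.

Suppose that $u=\ip xy\in[-0.41,0.6]$. Write $w\in W(x,y)$ as $w=w^\parallel+\rho_wa_w$, where $w^\parallel$ lies in the span of $x,y$, the unit vector $a_w$ is orthogonal to that span, and $\rho_w>0$. Expanding in the orthogonal basis $x\pm y$, we find
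\[ \ip{w^\parallel}{w'^\parallel}\ge\frac{8(1-\gamma)}{4+u},\qquad |w^\parallel|^2\le\frac8{4+u} \]
for all $w,w'\in W(x,y)$. Hence, for $w\ne w'$,
\begin{equation}\label{proj}
\ip{a_w}{a_{w'}}\le\frac{u_+}4+\gamma,\qquad |\rho_w^2-2|\le\frac{2|u|+8\gamma}{4+u}.
\end{equation}
By Lemma \ref{cross}(a), $|W(x,y)|\le44$ when $-0.41\le u\le0.055$. We call $(x,y)$ a \emph{frame} if $|\ip xy|\le0.055$ and $|W(x,y)|=44$.

\begin{lemma}\label{frames}
There are at least $61000N$ frames. Each $w\in X$ belongs to $W(x,y)$ for at most $4.48\cdot10^6$ of them.
\end{lemma}

{\it Proof.} Let $n_w$ be the number of neighbors of $w$, and let $\bar n$ be its mean. We have $H\le3456$ on $[2-\gamma,2]$ and $H\le\varphi/\gamma$ on $[-4,2-\gamma]$. So \eqref{HR} and \eqref{defect} give $\bar n\ge4592.3$.

Project the neighbors of $w$ to $w^\perp$ and rescale them to length $\sqrt3$. Two neighbors $x,y$ with inner product $u$ acquire the inner product
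\begin{equation}\label{t}
t=t_w(x,y)=(u-1+\theta\gamma)(1-\theta'\gamma/3)\in[-3,1+\gamma],\qquad \theta,\theta'\in[0,1].
\end{equation}
We apply the analog of \eqref{LP} on this sphere to the polynomials
\begin{gather*}
F=t^2(t+3)(t-1)(t+1)^2,\qquad Q=t^2(t+3)(t-1)(t+2)^2,\\
p=\tfrac1{16}t^2(t+3)(t-1)^2(5t+7).
\end{gather*}
Their coefficients in the monic Gegenbauer basis of that sphere are listed below. Decimals are truncated, and the entry $0$ is exact.
\[
\begin{array}{c|cccccc|c|c}
\text{degree}&6&5&4&3&2&1&0&\text{value at }3\\ \hline
F&1&4&6.35&8.41&5.65&2.88&216/575&1728\\
Q&1&6&13.35&14.62&10.65&6.48&-108/575&2700\\
16p&5&12&3.77&17.24&8.27&0&2376/575&4752
\end{array}
\]
On $[-3,1+\gamma]$ we have $F\le0.01284$, which gives $n_w\le4763$. On the same interval $Q\le0.029$, and $Q(t)\le-3.97$ if $|u|\le0.055$. So the number of pairs of neighbors of $w$ with $|u|\le0.055$ is at most
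\[ n_w(2700+0.2169n_w)/3.97\le4.48\cdot10^6 . \]
This proves the second claim.

Put $A(x,y)=\sum_{w\in W(x,y)}p(t_w(x,y))$. The inequality for $p$ and convexity give
\begin{equation}\label{lowerA}
\sum_{x\ne y}A(x,y)\ge297N\bar n\Bigl(\frac{\bar n}{1150}-1\Bigr)\ge4082600N .
\end{equation}
Let $\chi(x,y)$ be $1$ for a frame and $0$ otherwise. We claim that
\begin{equation}\label{upperA}
A(x,y)\le\chi(x,y)+43.022R(u)+440\varphi(u)+0.024,\qquad u=\ip xy .
\end{equation}
Note that $p\le1$ on $[-3,1+\gamma]$, and that $R(u)\ge(1-\frac94u^2)(1-\frac34|u|)$ for $|u|\le0.41$. There are five cases.

(i) If $u\le-0.41$, then $t\le-1.4$ and $A\le0$.

(ii) If $-0.41\le u<-0.055$, then $A\le44$, $R\ge0.43$ and $\varphi\ge0.08$.

(iii) If $|u|\le0.055$, then $A\le43+\chi$, $R\ge0.95$ and $\varphi\ge30u^2$. Also
\[ 43(1-R)\le32.25|u|+97u^2\le0.02+13100u^2\le0.022R+440\varphi . \]

(iv) Let $0.055<u\le0.6$. Levenshtein's third-degree bound \cite{Lev} states that for $0\le s\le1/6$ there are at most $22(2+23s)(1-s)/(1-22s^2)$ unit vectors in $\R^{22}$ with mutual inner products at most $s$. With \eqref{proj} it gives $A\le45+270u$. This is at most $43R+440\varphi=R(43+14080u^2)$, because $R\ge1$ on $[0,0.3]$ and $R\ge0.55$ on $[0.3,0.6]$.

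(v) Let $u>0.6$. By \eqref{t}, $|t-(u-1)|\le0.000907$. The function $\sqrt p$ is $1.74$-Lipschitz on $[-0.4,1+\gamma]$, so $p(t)\le2p(u-1)+5\cdot10^{-6}$. Moreover,
\[ \frac{p(u-1)}{\varphi(u)}=\frac{(2-u)(5u+2)}{16(u+4)(u+2)(u+1)^2u^2}\le0.04 . \]
Since $|W(x,y)|\le4763$, we get $A\le382\varphi+0.024$.

This proves \eqref{upperA}. Sum it and use \eqref{HR}, \eqref{defect} and \eqref{lowerA}. The number of frames is at least $(4082600-4007500-9284-4718)N>61000N$. \hfill$\Box$

\medskip

For an orthonormal basis $\varepsilon_1,\dots,\varepsilon_{24}$, define
\[ M=\Bigl\{8^{-1/2}\sum c_i\varepsilon_i:\ c_i\in\Z,\ c_1\equiv\dots\equiv c_{24}\!\!\pmod 2\Bigr\}. \]
Its dual $L_0=\sqrt2D_{24}$ is an even lattice of determinant $2^{26}$. All inner products in $M$ lie in $\frac14\Z$.

\begin{theorem}\label{coordinates}
The basis can be chosen so that the numbers
\[ \delta_z=\min\{\dist(z,M),1/8\} \]
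satisfy $N^{-1}\sum_{z\in X}\delta_z^2\le0.0201^2$.
\end{theorem}

{\it Proof.} For a frame $(x,y)$, let $u=\ip xy$, and let $\Omega$ be the sum of $\omega$ over the $46$ points of $W(x,y)\cup\{x,y\}$. By Lemma \ref{frames} and \eqref{defect}, the means of $\Omega$ and $u^2$ over all frames are at most
\[ \frac{21.1(4.48\cdot10^6+2N)}{61000}\le1686\qquad\text{and}\qquad\frac{21.1}{30\cdot61000}\le0.0034^2 . \]
Fix a frame with
\begin{equation}\label{choice}
\frac23\cdot\frac{\Omega}{1686}+\frac13\cdot\frac{u^2}{0.0034^2}\le1 .
\end{equation}
Then $|u|\le0.0059$ and $s:=|u|/4+\gamma\le0.0023$. Apply Lemma \ref{cross}(b) to the vectors $a_w$. We obtain pairs $w_i,w_i'$ and vectors $\varepsilon_i$ for $i\le22$. Put $e_i=w_i-w_i'$, $e_{23}=x-y$ and $e_{24}=x+y$, and let $\varepsilon_{23},\varepsilon_{24}$ be the unit vectors along $e_{23},e_{24}$.

By \eqref{proj}, $|\rho_w-\sqrt2|\le0.71s$. Taking inner products with $x$ and $y$ shows that $|w_i^\parallel-w_i'^\parallel|\le0.71s$ and $|w_i^\parallel+w_i'^\parallel-x-y|\le0.006$. Also, the lengths of $x\pm y$ are within $1.42s$ of $\sqrt8$. Therefore $|w_i+w_i'-x-y|\le0.24$, and the vectors $\xi_i=e_i-\sqrt8\varepsilon_i$ satisfy
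\[ \Bigl(\sum|\xi_i|^2\Bigr)^{1/2}\le\sqrt8\cdot12.2s+\sqrt{24}\cdot1.6s\le42.35s . \]

Let $z\in X$. For each of the $46$ points $w$, let $k_w$ be an integer nearest to $\ip zw$, and put $D_z=\sum_w\|\ip zw\|^2$. If $D_z\le1/16$, then
\[ |k_{w_i}+k_{w_i'}-k_x-k_y|\le0.48+2\sqrt{D_z}<1 . \]
So the $24$ integers $c_i=k_{w_i}-k_{w_i'}$, $c_{23}=k_x-k_y$, $c_{24}=k_x+k_y$ have the same parity. They satisfy $\sum(\ip z{e_i}-c_i)^2\le2D_z$. Thus, for every $z\in X$,
\[ \delta_z\le\tfrac12\min\{D_z,1/16\}^{1/2}+\Bigl(\tfrac18\sum_i\ip z{\xi_i}^2\Bigr)^{1/2}. \]
By Lemmas \ref{phi} and \ref{moments} and by \eqref{choice}, the root mean square of $\delta_z$ is at most
\begin{align*}
\Bigl(\frac{\Omega}{87.2N}\Bigr)^{1/2}+6.13s
&\le0.00992\Bigl(\frac{\Omega}{1686}\Bigr)^{1/2}+0.00522\,\frac{|u|}{0.0034}+0.00491\\
&\le\bigl(\tfrac32\cdot0.00992^2+3\cdot0.00522^2\bigr)^{1/2}+0.00491<0.0201 .
\end{align*}
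\hfill$\Box$

\section{Recovering the Leech lattice}

For $z\in X$ let $\tilde z$ be a nearest point of $M$. Put $X_1=\{z\in X:\delta_z\le1/20\}$. By Theorem \ref{coordinates}, $|X\setminus X_1|\le0.1617N$. Squared lengths in $M$ lie in $\frac12\Z$, so $|\tilde z|^2=4$ for $z\in X_1$. The map $z\mapsto\tilde z$ is injective on $X_1$, and there it changes inner products by at most $0.2$.

\begin{lemma}\label{chain}
There is an even lattice $L\supset L_0$ that contains $\tilde z$ for all but at most $0.0843N$ points $z\in X_1$.
\end{lemma}

{\it Proof.} By Lemma \ref{phi} and \eqref{defect}, at most $0.001605N^2$ pairs in $X_1$ have $\|\ip{\tilde z}{\tilde z'}\|=1/4$. At most $6\cdot10^{-5}N^2$ pairs have $\|\ip{\tilde z}{\tilde z'}\|=1/2$.

Let $c,c'$ be the integer coordinate vectors of $\tilde z,\tilde z'$, so that $c\cdot c=c'\cdot c'=32$. If $c$ has even entries, then $\sum c_i\equiv0\pmod4$, and hence $c\cdot c'\equiv0\pmod4$. If both have odd entries, then $c\cdot c'\equiv\sum c_i+\sum c_i'\pmod4$.

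The points with odd entries therefore split into two classes, and the value $1/4$ occurs exactly between the classes. If the smaller class has $m$ points, then $2m^2\le0.001605N^2$, so $m\le0.0284N$. Delete it. On the remaining set $X_2$ all the products $\ip{\tilde z}{\tilde z'}$ lie in $\frac12\Z$.

We now enlarge $L_0$ step by step. Given an even lattice $L_j$, let $P_j$ be the set of $z\in X_2$ with $\tilde z\in L_j^*$. Thus $P_0=X_2$. Suppose that more than $0.028N$ points of $P_j$ have $\tilde z\notin L_j$. By averaging, one of them has $\ip{\tilde z}{\tilde z'}\notin\Z$ for at most $0.002143N$ points $z'\in X_2$. Put $L_{j+1}=L_j+\Z\tilde z$. This lattice is even, and $|P_j\setminus P_{j+1}|\le0.002143N$.

Each step divides the determinant by at least $4$, so the process stops after at most $13$ steps. The last lattice has the required property, because $0.0284+13\cdot0.002143+0.028\le0.0843$. \hfill$\Box$

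\begin{lemma}\label{leech}
The lattice $L$ is contained in a copy $\Lambda$ of the Leech lattice.
\end{lemma}

{\it Proof.} All maximal even lattices on a rational quadratic space belong to one genus \cite[91:2, 102:3]{OM}. By (L1) the space $\mathbb QL$ contains an even unimodular lattice. Hence a maximal even lattice $\Lambda\supset L$ is unimodular.

Suppose that $\alpha\in\Lambda$ has $|\alpha|^2=2$. The polynomial $g$ of Lemma \ref{moments} satisfies
\[ g(u)\le3.125,\qquad g(u)\le18|u|\,\|u\|\qquad(u\in\R). \]
Let $u=\ip\alpha z$. If $z\in X_1$ and $\tilde z\in L$, then $\|u\|\le\sqrt2\delta_z$, so
\[ g(u)\le1250\delta_z^2+0.13u^2 . \]
The same bound holds for $z\notin X_1$, since then $1250\delta_z^2\ge3.125$. By Lemma \ref{chain}, Theorem \ref{coordinates} and the first part of Lemma \ref{moments},
\[ \frac1N\sum_{z\in X}g(\ip\alpha z)\le3.125\cdot0.0843+1250\cdot0.0201^2+0.13\cdot0.3352<0.82 . \]
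This contradicts the second part of Lemma \ref{moments}. By (L1), $\Lambda$ is a Leech lattice. \hfill$\Box$

\medskip

For a Leech configuration $Y$, put
\[ \Phi(Y)=\sum_{z\in X}\min\{\dist(z,Y),1/8\}^2 . \]

\begin{theorem}\label{near}
There is a Leech configuration $Y$ with $\Phi(Y)\le122$.
\end{theorem}

{\it Proof.} Let $Y$ be the set of minimal vectors of $\Lambda$, and note that $\Lambda\subset M$. The set $X_3=\{x\in X_1:\tilde x\in Y\}$ has at least $0.754N$ points. If $\delta_z<1/8$ and $\tilde z\in\Lambda$, then $\tilde z\in Y$. It remains to count the points $z$ with $\delta_z<1/8$ and $\tilde z\notin\Lambda$.

The order of $M/\Lambda$ is a power of $2$, so some integer multiple of such a $\tilde z$ lies in $\Lambda\setminus2\Lambda$. By (L3), at least $94208-(N_0-|X_3|)\ge0.2332N$ points $x\in X_3$ satisfy $\|\ip{\tilde z}{\tilde x}\|\ge1/4$. Now
\[ \ip zx-\ip{\tilde z}{\tilde x}=\ip{z-\tilde z}x+\ip{\tilde z}{x-\tilde x}. \]
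Lemma \ref{moments} and Theorem \ref{coordinates} therefore give
\[ \Bigl(\frac1N\sum_{x\in X_3}\|\ip zx\|^2\Bigr)^{1/2}\ge\frac{\sqrt{0.2332}}4-\frac{\sqrt{0.1676}}8-2.125\cdot0.0201>0.0268 . \]
Thus $\omega(z)\ge0.0078N$ by Lemma \ref{phi}. By \eqref{defect} there are at most $2705$ such points. Hence $\Phi(Y)\le0.0201^2N+2705/64<122$. \hfill$\Box$

\section{Rigidity and the main theorem}

From now on $Y$ is a Leech configuration that minimizes $\Phi$. Let $C$ be the set of points of $X$ at distance less than $1/8$ from $Y$, and let $Z=X\setminus C$. For $x\in C$ we now write $\tilde x$ for the nearest point of $Y$, and we put
\[ S=\sum_{x\in C}|x-\tilde x|^2 . \]
No rotation of $Y$ decreases this sum, so the matrix $\sum_C\tilde xx^T$ is symmetric. At most $|Z|+2$ points of $Y$ are not of the form $\tilde x$; we call them \emph{vacant}.

\begin{lemma}\label{few}
We have $S\le6.5$ and $|Z|\le179$. If $S>4$, then $|Z|\le112$.
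\end{lemma}

{\it Proof.} Suppose that at most $\mu N_0$ points are vacant, where $\mu\le0.04$. By \eqref{means} and the Cauchy--Schwarz inequality,
\begin{equation}\label{framebound}
\sum_{x\in C}\tilde x\tilde x^T\succeq N_0\bigl(1/6-\sqrt{\mu/13}\,\bigr)I .
\end{equation}
Let $V$ and $P$ be the matrices with rows $x-\tilde x$ and $(x+\tilde x)/2$ for $x\in C$. The least singular value of $P$ is at least
\[ \sigma=N_0^{1/2}\bigl(1/6-\sqrt{\mu/13}\,\bigr)^{1/2}-\sqrt S/2 . \]
The matrix $E=PV^T+VP^T$ has entries $\ip xy-\ip{\tilde x}{\tilde y}$, all less than $1/2$ in absolute value. Since $V^TP$ is symmetric,
\[ \|E\|_F^2=2\|PV^T\|_F^2+2\tr\bigl((V^TP)^2\bigr)\ge2\sigma^2S . \]
By Lemma \ref{phi}, the pairs within $C$ contribute at least $21.8\sigma^2S$ to \eqref{defect}.

A point of $\mathbb S$ is at distance at least $\sqrt6-2$ from every lattice vector outside $Y$. So Lemma \ref{gap} applies to each $z\in Z$ and gives
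\[ \sum_{x\in C}\psi(\ip z{\tilde x})\ge G:=N_0\bigl(0.1627-\sqrt{\mu/13}\,\bigr)/64 . \]
The function $\sqrt\psi$ is $1$-Lipschitz, so $\sum_C\psi(\ip zx)\ge(\sqrt G-2\sqrt S)_+^2$. We conclude that
\begin{equation}\label{boot}
21.8\sigma^2S+54|Z|\bigl(\sqrt G-2\sqrt S\bigr)_+^2\le4.148\cdot10^6 .
\end{equation}

Theorem \ref{near} gives $S\le122$ and $|Z|\le64\cdot122$, so we may start with $\mu=0.04$. Then $\sigma\ge142.3$ and $\sqrt G\ge18.14$, and \eqref{boot} yields $S\le9.4$ and $|Z|\le534$. We may now take $\mu=0.00273$, which gives
\[ 6.4\cdot10^5S+54|Z|\bigl(21.3-2\sqrt S\bigr)^2\le4.148\cdot10^6 . \]
All three claims follow. The bound on $|Z|$ is largest near $\sqrt S=0.61$, where it is less than $180$. \hfill$\Box$

\medskip

Any $x,y\in Y$ with $\ip xy=2$ lie in the regular hexagon $\{\pm x,\pm y,\pm(x-y)\}\subset Y$. Each point lies in $2300$ hexagons, and two non-proportional points lie in at most one. Such hexagons were used in \cite{CJKT} to prove infinitesimal rigidity. We need a quantitative version that allows some hexagons to be lost.

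A \emph{tangent field} is a family of vectors $\tau_y\perp y$, $y\in Y$. We write $|\tau|^2=\sum|\tau_y|^2$. For a hexagon with consecutive vertices $h_k$, $k\in\Z/6\Z$, put $\theta_k=\ip{\tau_{h_k}}{h_{k+1}}$. Since $h_{k-1}+h_{k+1}=h_k$,
\[ \ell_k:=\ip{\tau_{h_k}}{h_{k+1}}+\ip{h_k}{\tau_{h_{k+1}}}=\theta_k-\theta_{k+1}. \]

\begin{lemma}\label{korn}
Let $Y_0\subset Y$ consist of at most $b$ antipodal pairs, and put $\beta=(60b^2)^{1/3}$. Let $\tau$ be a tangent field that vanishes on $Y_0$ and for which $T=\sum y\tau_y^T$ is symmetric. Then the sum of $\sum_k\ell_k^2$ over the hexagons disjoint from $Y_0$ is at least
\[ \min\{300-\beta,\ 468-3\beta\}\,|\tau|^2 . \]
\end{lemma}

{\it Proof.} Both sides split into contributions from the even and odd parts of $\tau$ under $y\mapsto-y$. The even part does not contribute to $T$. So we may treat the two parts separately.

By \eqref{localmeans}, the sum of $\sum_k\theta_k^2$ over all hexagons is $300|\tau|^2$. A point outside $Y_0$ lies in at most $b$ hexagons that meet $Y_0$. By H\"older's inequality and the sixth moment in \eqref{localmeans}, the hexagons meeting $Y_0$ contribute at most $\beta|\tau|^2$.

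If $\tau$ is even, then $\theta_{k+3}=-\theta_k$, and so $\sum\ell_k^2\ge\sum\theta_k^2$ on each hexagon. This gives the bound $(300-\beta)|\tau|^2$.

Let $\tau$ be odd. Write $u=\ip xy$ and $q_{xy}=\ip{\tau_x}y\ip x{\tau_y}$. Then $q_{x,-y}=q_{xy}$ and $q_{xx}=0$. Hence the sum of $\sum_k\ell_k^2$ over all hexagons equals
\[ 600|\tau|^2+\sum_{x,y\in Y}\frac{u^4-u^2}{24}\,q_{xy}. \]
The polynomial $K=\pi_6/720+\pi_4/144$ satisfies
\[ K''=\frac{u^4-u^2}{24}-\frac1{70},\qquad K'=\frac{\pi_5}{120}+\frac{11\pi_3}{360}+\frac{11\pi_1}{2730}. \]
Differentiating the positive semidefinite kernel $K(\ip xy)$ along $\tau$ in both variables gives
\[ \sum_{x,y}\bigl(K''(u)q_{xy}+K'(u)\ip{\tau_x}{\tau_y}\bigr)\ge0 . \]
Also $\sum q_{xy}=\tr(T^2)\ge0$.

Since $Y$ is a $10$-design, the matrices $(\pi_j(\ip xy))_{x,y\in Y}$ for $j=1,3,5$ are multiples of mutually orthogonal projections. The multiple is $N_0\pi_j(4)$ divided by the dimension of the space of harmonics of degree $j$, that is, $32760$, $4320$ and $1440$. So the matrix $(K'(\ip xy))$ has eigenvalues $132$, $132$, $12$ and $0$. The sum over all hexagons is therefore at least $468|\tau|^2$.

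On a hexagon that meets $Y_0$, two opposite $\theta_k$ vanish, and so $\sum\ell_k^2\le3\sum\theta_k^2$. These hexagons contribute at most $3\beta|\tau|^2$. \hfill$\Box$

\begin{lemma}\label{exact}
After an orthogonal transformation, $X$ contains all of $Y$ except for at most $181$ antipodal pairs.
\end{lemma}

{\it Proof.} Let $Y_0$ consist of the vacant points and their negatives. It has $b\le|Z|+2\le181$ pairs. Put $C'=\{x\in C:\tilde x\notin Y_0\}$, and choose an orthogonal matrix $O$ that minimizes $S'=\sum_{C'}|Ox-\tilde x|^2$. Then $S'\le S$. We show that $S'=0$.

First we check that $O$ is close to the identity. Let $U_s$ and $U_a$ be the symmetric and skew parts of $\sum_{C'}\tilde xx^T$. The sum over $C$ is symmetric and $|C\setminus C'|\le181$, so $\|U_a\|_F\le181/4$. As in \eqref{framebound}, using $S\le6.5$, we have $U_s\succeq29000I$. The minimality of $O$ gives
\[ 14500\|O-I\|_F^2\le\tr\bigl((I-O)^TU_s\bigr)\le\|O-I\|_F\|U_a\|_F , \]
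so $\|O-I\|_F\le0.00313$.

For $y=\tilde x\in Y\setminus Y_0$ put $v_y=Ox-y$ and $a_y=|v_y|^2$. Then $a_y\le0.1313^2$. Define $\tau_y=v_y+a_yy/8$, and put $\tau=0$ on $Y_0$. This is a tangent field with $|\tau|^2\ge0.998S'$. The minimality of $O$ makes $\sum y\tau_y^T$ symmetric.

Consider a hexagon disjoint from $Y_0$, and abbreviate $a_k=a_{h_k}$ and $g_k=\ip{v_{h_k}}{v_{h_{k+1}}}$. The kissing condition $\ip{h_k+v_{h_k}}{h_{k+1}+v_{h_{k+1}}}\le2$ reads
\[ \ell_k\le r_k-g_k,\qquad r_k=(a_k+a_{k+1})/4 . \]
Let $\nu$ be the norm on $\R^6$ given by $\nu(r)^2=\sum r_k^2+(\sum r_k)^2$. Since $\sum\ell_k=0$, the negative parts of the $\ell_k$ have the same sum as the positive parts. Hence
\[ \Bigl(\sum\ell_k^2\Bigr)^{1/2}\le\nu(r+|g|)\le\nu(r)+\Bigl(7\sum g_k^2\Bigr)^{1/2}. \]
Expanding, and using $2a_ka_{k+3}\le a_k^2+a_{k+3}^2$, we find
\[ \nu(r)^2\le\frac58\sum_ka_k^2+\frac5{16}\sum_{l\ne k,\,k+3}a_ka_l . \]
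Sum over the hexagons disjoint from $Y_0$. The total of $\nu(r)^2$ is at most
\[ \tfrac58\cdot2300\cdot0.1313^2\,S'+\tfrac5{16}S'^2\le\bigl(25+\tfrac5{16}S\bigr)S', \]
and the total of $\sum g_k^2$ is at most $S'^2/2$. Lemma \ref{korn} now gives
\[ 0.998\min\{300-\beta,468-3\beta\}\,S'\le\Bigl(\sqrt{25+5S/16}+\sqrt{7S/2}\,\Bigr)^2S' . \]
If $S\le4$, then $\beta\le125.3$. The coefficient on the left exceeds $91$, and the one on the right is less than $79$. If $4<S\le6.5$, then $b\le114$ and $\beta\le92.1$ by Lemma \ref{few}. The left coefficient now exceeds $191$, and the right one is less than $100$. In both cases $S'=0$. \hfill$\Box$

\medskip

It remains to show that the missing points leave no room for anything else.

\begin{lemma}\label{caps}
Let $z\in\mathbb S\setminus Y$. At least $41$ points $y\in Y$ satisfy $\ip zy>2$. If $\dist(z,Y)\le1.2$, then at least $194$ do.
\end{lemma}

{\it Proof.} Let $x\in Y$ be nearest to $z$, at angle $\theta>0$. Suppose first that $\theta\ge\pi/4$, so that $\ip zy\le2\sqrt2$ for all $y\in Y$. By (L2), $\sum_Yf(\ip zy)=f(4)$. The polynomial $f$ is nonpositive on $[-4,2]$ and increasing on $[2,4]$. So the number of points in question is at least $f(4)/f(2\sqrt2)>40$.

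Now let $\theta<\pi/4$, and put $\lambda=\tan^2(\theta/2)<0.172$. Write $z=x\cos\theta+2\xi\sin\theta$ with a unit vector $\xi\perp x$. For $y\in Y$ with $\ip xy=2$, we have $\ip zy>2$ exactly when $\ip\xi y>\sqrt\lambda$.

The polynomial $t^2(t^2-\lambda)(1-t^2)$ is at most $4/27$, and it is positive only if $|t|>\sqrt\lambda$. By \eqref{localmeans}, its sum over the $4600$ values $t=\ip\xi y$ is $96-384\lambda$. These values are symmetric about $0$, so at least $324(1-4\lambda)>100$ of them exceed $\sqrt\lambda$. If $\dist(z,Y)\le1.2$, then $\lambda\le0.1$ and the count is at least $194$. \hfill$\Box$

\medskip

We can now prove the main result.

\begin{theorem}\label{main}
Every kissing configuration $X\subset\R^{24}$ with $|X|\ge196558$ is contained in a Leech configuration.
\end{theorem}

{\it Proof.} Place $X$ as in Lemma \ref{exact}, and let $z\in X\setminus Y$. The points $y\in Y$ with $\ip zy>2$ are absent from $X$, and no two of them are antipodal. So there are at most $181$ of them, and Lemma \ref{caps} gives $\dist(z,Y)>1.2$.

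The squared distance from $z$ to the lattice is therefore at least $(\sqrt6-2)^2>0.1$. Lemma \ref{gap} with $Y'=X\cap Y$ and $\mu=362/N_0$ shows that $\sum_{X\cap Y}\psi(\ip zy)\ge2320$. By Lemma \ref{phi} and \eqref{defect},
\[ |X\setminus Y|\le\frac{4.148\cdot10^6}{54\cdot2320}<34 . \]
Hence $|Y\setminus X|\le35$. By Lemma \ref{caps}, a single point of $X\setminus Y$ would force $|Y\setminus X|\ge41$. Thus $X\subset Y$. \hfill$\Box$

\section{Consequences and an example}

\subsection{Optimal spherical codes}

\begin{corollary}
For $N=196558$ and $N=196559$, the largest minimal angle of $N$ points on the unit sphere in $\R^{24}$ is $\pi/3$. Up to scale, the optimal codes are exactly the $N$-point subsets of Leech configurations.
\end{corollary}

{\it Proof.} Such subsets have minimal angle exactly $\pi/3$. By Theorem \ref{main}, every $N$-point code with minimal angle at least $\pi/3$ is one of them. \hfill$\Box$

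\medskip

The automorphism group of the Leech lattice is transitive on the minimal vectors \cite{CS}. So the optimal code with $196559$ points is unique up to isometry.

\subsection{Packings of lines}

Applying Theorem \ref{main} to antipodal sets gives the following.

\begin{corollary}
The largest minimal angle of $98279$ lines through the origin of $\R^{24}$ is $\pi/3$. It is attained only by deleting one of the $98280$ lines spanned by a Leech configuration.
\end{corollary}

\subsection{How many points can be removed}

Theorem \ref{main} fails for $196009$ points. A vector $\lambda\in\Lambda$ with $|\lambda|^2=6$ has inner product $3$ with exactly $552$ minimal vectors, and at most $2$ with the others \cite{CS}. Replace those $552$ points by the single point $2\lambda/\sqrt6$. The result is a kissing configuration of size $196009$ with some irrational inner products, so it lies in no Leech configuration.

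The largest kissing configuration in $\R^{24}$ that is not contained in a Leech configuration therefore has between $196009$ and $196557$ points. We do not determine this number. Our estimates rely on the large number of neighbors of a minimal vector, and they do not decide the analogous question for $239$ points in $\R^8$.

\begin{thebibliography}{99}

\bibitem{BS} E.\,Bannai and N.\,J.\,A.\,Sloane, Uniqueness of certain spherical codes, \emph{Canad. J. Math.} 33 (1981), 437--449.

\bibitem{Bor} K.\,B\"or\"oczky, The problem of Tammes for $n=11$, \emph{Studia Sci. Math. Hungar.} 18 (1983), 165--171.

\bibitem{BG} K.\,J.\,B\"or\"oczky and A.\,Glazyrin, Stability of optimal spherical codes, arXiv:1711.06012.

\bibitem{CJKT} H.\,Cohn, Y.\,Jiao, A.\,Kumar, and S.\,Torquato, Rigidity of spherical codes, \emph{Geom. Topol.} 15 (2011), 2235--2273.

\bibitem{CK} H.\,Cohn and A.\,Kumar, Optimality and uniqueness of the Leech lattice among lattices, \emph{Ann. of Math.} 170 (2009), 1003--1050.

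\bibitem{CS} J.\,H.\,Conway and N.\,J.\,A.\,Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Dan} L.\,Danzer, Finite point-sets on $S^2$ with minimum distance as large as possible, \emph{Discrete Math.} 60 (1986), 3--66.

\bibitem{DGS} P.\,Delsarte, J.-M.\,Goethals, and J.\,J.\,Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{Lev79} V.\,I.\,Levenshtein, On bounds for packings in $n$-dimensional Euclidean space, \emph{Soviet Math. Dokl.} 20 (1979), 417--421.

\bibitem{Lev} V.\,I.\,Levenshtein, Universal bounds for codes and designs, in \emph{Handbook of Coding Theory}, Elsevier, 1998, 499--648.

\bibitem{OS} A.\,M.\,Odlyzko and N.\,J.\,A.\,Sloane, New bounds on the number of unit spheres that can touch a unit sphere in $n$ dimensions, \emph{J. Combin. Theory Ser. A} 26 (1979), 210--214.

\bibitem{OM} O.\,T.\,O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

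\bibitem{Pol} A.\,Polyanskii, On almost-equidistant sets, \emph{Linear Algebra Appl.} 563 (2019), 220--230.

\bibitem{Ran} R.\,A.\,Rankin, The closest packing of spherical caps in $n$ dimensions, \emph{Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

\bibitem{Rob} R.\,M.\,Robinson, Finite sets of points on a sphere with each nearest to five others, \emph{Math. Ann.} 179 (1969), 296--318.

\bibitem{Ros} M.\,Rosenfeld, Almost orthogonal lines in $E^d$, in \emph{Applied Geometry and Discrete Mathematics}, DIMACS Ser. 4, Amer. Math. Soc., 1991, 489--492.

\end{thebibliography}
\end{document}
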